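\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\Mo}{\mathfrak{M}_0^{\bullet}}
\newcommand{\Mreg}{\mathfrak{M}_0^{\bullet\,\mathrm{reg}}}
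\newcommand{\La}{\Lambda^{\bullet}}

\begin{document}

\title[Nakajima strata and orbits]
{Nakajima strata and orbits of repetitive algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leclerc and Plamondon showed that the module varieties of the repetitive
algebra of a Dynkin quiver are graded Nakajima varieties, and that orbits,
dominant pairs and non-empty strata correspond to each other. We give a short
proof of this theorem. The strata are read off from ranks of matrices, and the
module attached to a dominant pair is obtained by comparing two socles.
\end{abstract}

\maketitle

\tableofcontents

%---------------------------------------------------------------------
\section{Introduction}

Let $\mathfrak{g}$ be a simply-laced complex simple Lie algebra, and let $Q$ be
an orientation of its Dynkin diagram. Nakajima \cite{N1,N2} computed the
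composition multiplicities of the standard modules over the quantum loop algebra
$U_q(L\mathfrak{g})$ by means of affine varieties $\Mo(W)$ and their strata
$\Mreg(V,W)$. These strata take the place of the graded nilpotent orbits used in
type $\mathbb{A}$ by Ginzburg and Vasserot \cite{GV}.

For some choices of $W$ the strata are again orbits. Hernandez and Leclerc
\cite{HL} obtained in this way the orbits of representations of $Q$. Leclerc and
Plamondon \cite[Corollary~3.8 and Theorem~3.14]{LP} then proved that every
module variety of the repetitive algebra $\hA$ of $A=\bC Q$ is isomorphic to
some $\Mo(W)$, and that its orbits are in bijection with the dominant pairs
$(V,W)$ and with the non-empty strata. The purpose of this note is to give a
simpler proof of their theorem, isomorphism included.

The proof in \cite{LP} obtains the isomorphism by projectivization. It then
constructs a basis of the kernel of the map from the split Grothendieck group to
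the usual one, expands in this basis the difference between a module and its
semisimplification, and transports almost split sequences along the syzygy
functor. The link with the strata is made through stable representations and
Nakajima's criterion of non-emptiness. Keller and Scherotzke \cite{KS1} describe
the strata for all $W$, using Kan extensions and a functor to the derived
category of $Q$. They too build on the geometric theory of Nakajima and Qin. For
the relation between dominance and non-emptiness in that theory, see \cite{Q}
and the summary in \cite[\S2.5]{CY}.

Our proof starts from the definition of the strata and uses only classical
invariant theory and Auslander--Reiten theory. For $\hA$-modules $M$ and $N$,
put $h_N(M)=\dim\Hom(M,N)$, and let $r_N(M)$ be the dimension of the space of
morphisms $M\to N$ which factor through a projective. The graded dimension of a
pair $(V,W)$ is also a function $f$ on the indecomposable $\hA$-modules. There
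are two steps.

First, $r_N(M)$ is the rank of a linear map which factors through a space of
dimension $f(M)$. It follows that the stratum of $(V,W)$ is the set of all $N$
with $r_N=f$. Second, if $(V,W)$ is dominant, then $f=h_P-h_K$ for some module
$K$ and some projective-injective module $P$. Since $f$ is non-negative on the
simple modules, the socle of $K$ embeds in that of $P$. Hence $K$ embeds in $P$,
and $N=P/K$ is the unique solution of $r_N=f$.

The main simplification is this comparison of socles, which we have not met in
the literature on the subject. The tools around it are known. The map $\Psi$
below and the use of invariant theory come from \cite{HL,LP}, and the functor
$\underline{N}$ comes from \cite{LP}. Its resolution \eqref{eq:resolution}
appears in \cite[\S2]{KS2}, where it serves to prove rigidity.
Lemma~\ref{lem:auslander} is a form of a result of Auslander \cite{A} on which
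\cite{LP} also relies. Proposition~\ref{prop:strata} is, in our setting, the
description of strata by intermediate extensions of \cite{KS1}, for which we
give a direct proof. The rank bounds used there go back to Kraft and Procesi
\cite{KP}, and were developed in \cite{CFR,CBS,PS}.

In \S\ref{sec:varieties} we fix the notation and construct the isomorphism
$\Psi$ (Proposition~\ref{prop:iso}). In \S\ref{sec:strata} we carry out the two
steps (Propositions~\ref{prop:strata} and~\ref{prop:dominant}) and deduce the
theorem (Theorem~\ref{thm:main}).

%---------------------------------------------------------------------
\section{Quiver varieties and module varieties}\label{sec:varieties}

\subsection{Graded quiver varieties}\label{ss:nakajima}

All varieties are reduced and defined over $\bC$. Let $Q$ be a quiver of type
$\mathbb{A}$, $\mathbb{D}$ or $\mathbb{E}$, with vertex set $Q_0$ and adjacency
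relation $\sim$. Choose integers $\xi_i$ with $\xi_j=\xi_i-1$ for each arrow
$i\to j$, and put
\[
\hQ_0=\{(i,n)\in Q_0\times\bZ \mid n\equiv\xi_i \bmod 2\}.
\]
The quiver $\hG$ has vertex set $\hG_0=Q_0\times\bZ$. It has an arrow
$(i,n)\to(i,n-1)$ for every vertex $(i,n)$, and an arrow $(i,n)\to(j,n-1)$
whenever $(i,n)\in\hQ_0$ and $j\sim i$. We call $n$ the \emph{degree} of
$(i,n)$. For $x=(i,n)\in\hQ_0$, put $\tau x=(i,n-2)$ and
\[
\rho_x=\sum_{x\to z}\varepsilon_{x,z}\,(x\to z\to\tau x).
\]
Here $\varepsilon_{x,z}=-1$ if $z=(j,n-1)$ for an arrow $j\to i$ of $Q$, and
$\varepsilon_{x,z}=1$ otherwise.

Let $V$ and $W$ be finite-dimensional vector spaces, graded by $\hQ_0$ and by
$\hG_0\setminus\hQ_0$ respectively. Such pairs are counted up to graded
isomorphism. The pair $(V,W)$ is \emph{dominant} if
\begin{equation}\label{eq:dominant}
\dim W_{(i,n)}+\sum_{j\sim i}\dim V_{(j,n)}
-\dim V_{(i,n+1)}-\dim V_{(i,n-1)}\ \ge\ 0
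\end{equation}
for all $(i,n)\notin\hQ_0$. Let $\La(V,W)$ be the variety of representations of
$\hG$ on $V\oplus W$ which satisfy all the relations $\rho_x=0$. The groups
$G_V=\prod_x GL(V_x)$ and $G_W=\prod_x GL(W_x)$ act on it. One puts
\[
\Mo(V,W)=\Spec\bC[\La(V,W)]^{G_V},\qquad \Mo(W)=\bigcup_V\Mo(V,W),
\]
where the union is taken along the closed embeddings given by extension by zero.
The \emph{stratum} $\Mreg(V,W)$ is the image in $\Mo(V,W)$ of the $G_V$-orbits
which are closed and free.

We use two classical facts from invariant theory.
\begin{itemize}
\item[(I1)] The quotient map $\La(V,W)\to\Mo(V,W)$ is surjective. Each fibre
contains a unique closed orbit, which lies in the closure of every orbit of that
fibre.
\item[(I2)] The algebra $\bC[\La(V,W)]^{G_V}$ is generated by the matrix entries
of the paths with both ends outside $\hQ_0$ \cite{LBP,L}.
\end{itemize}
As $\hG$ has no oriented cycles, (I2) needs only the first fundamental theorem
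for the general linear group, applied to one vertex of $\hQ_0$ at a time, and
the exactness of taking invariants under a reductive group.

\subsection{Repetitive algebras}\label{ss:repetitive}

Let $A=\bC Q$ and $DA=\Hom_{\bC}(A,\bC)$. The repetitive algebra is
$\hA=\bigoplus_{n\in\bZ}(A\oplus DA)$, with product
\[
(a_n,\varphi_n)_n\,(a'_n,\varphi'_n)_n
=(a_na'_n,\ a_{n+1}\varphi'_n+\varphi_na'_n)_n.
\]
By a \emph{module} we mean a finite-dimensional left $\hA$-module $N$ with
$\hA N=N$. We write $\ind\hA$ for a skeleton of the category of indecomposable
modules. The following facts are standard; see \cite{HW,H}, and \cite{ARS} for
Auslander--Reiten theory.
\begin{itemize}
\item[(R1)] The category of modules has enough projectives, enough injectives
and almost split sequences. A module is projective if and only if it is
injective.
\item[(R2)] The algebra $\hA$ is locally representation-finite: each simple
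module is a composition factor of only finitely many indecomposables.
Consequently, every non-isomorphism between indecomposables is a sum of
compositions of irreducible morphisms.
\item[(R3)] There is an isomorphism $\psi$ from the opposite of the
Auslander--Reiten quiver of $\hA$ onto a full subquiver $\Gamma$ of $\hG$, which
maps the non-projective indecomposables onto $\hQ_0$ and commutes with $\tau$.
\end{itemize}
Fact (R3) is Happel's description of the stable Auslander--Reiten quiver,
completed by inserting each indecomposable projective $P$ in the mesh from
$\rad P$ to $P/\soc P$.

Fix such a $\psi$. Let $M_x$ be the indecomposable at the vertex $x$ of
$\Gamma$, and let $\Sigma=\Gamma_0\setminus\hQ_0$ be the set of vertices of the
projectives. For $x\in\Sigma$ we take $M_x=\hA e_x$, where the $e_x$ are the
usual primitive idempotents of $\hA$. Let $\cR$ be the $\bC$-linear path
category of $\Gamma$ modulo the relations $\rho_x$, in which the paths leaving
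$\Gamma$ are omitted.

The next lemma is the classical description of $\ind\hA$ as a mesh category
(compare \cite{R,BG,H}). We recall the argument in order to account for the
signs.

\begin{lemma}\label{lem:mesh}
There is an isomorphism of $\bC$-linear categories
$\cR^{\mathrm{op}}\to\ind\hA$ which sends $x$ to $M_x$.
\end{lemma}

\begin{proof}
We choose an irreducible morphism $M_z\to M_x$ for each arrow $x\to z$ of
$\Gamma$. For $\deg x=1$ the choice is arbitrary. For $\deg x\ge2$ we proceed by
induction. If $M_x$ is projective, take the inclusion of its radical. Otherwise,
the morphisms already chosen form a minimal left almost split morphism
$M_{\tau x}\to\bigoplus_{x\to z}M_z$, and we take the components of its
cokernel, multiplied by the signs $\varepsilon_{x,z}$. The arrows with
$\deg x\le0$ are treated dually, using kernels and quotients by socles. All the
relations $\rho_x$ then hold, so we have a functor.

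We show that $\cR(x,y)\to\Hom(M_y,M_x)$ is bijective by induction on
$\deg x-\deg y$. If this number is at most $0$, then by (R2) both spaces are
spanned by the identity for $x=y$, and vanish for $x\ne y$. If it is positive,
the two spaces are the cokernels of
\[
\cR(\tau x,y)\to\bigoplus_{x\to z}\cR(z,y)
\quad\text{and}\quad
\Hom(M_y,M_{\tau x})\to\bigoplus_{x\to z}\Hom(M_y,M_z),
\]
where the terms with $\tau x$ are zero if $x\in\Sigma$. For the first, sort the
paths by their initial arrow; for the second, use the minimal right almost split
morphism to $M_x$. By induction these two maps are identified, and so are their
cokernels.
\end{proof}

\subsection{The isomorphism}\label{ss:iso}

Fix any isomorphism as in Lemma~\ref{lem:mesh}. Let $\bd=(d_x)$ be a finite
dimension vector supported on $\Sigma$, and let
$W=W^{\bd}=\bigoplus_{x\in\Sigma}\bC^{d_x}$. Denote by $\rep_{\bd}(\hA)$ the
variety of module structures on $W$ for which $e_x$ acts as the projection onto
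$W_x$. Its $G_W$-orbits $\cO_N$ are the isomorphism classes of modules $N$ of
dimension vector~$\bd$.

By a \emph{function} we shall mean a finitely supported map from the objects of
$\ind\hA$ to $\bZ$, extended to all modules by additivity on direct sums. The
\emph{dimension function} of $(V,W)$ is given by $f(M_x)=\dim(V\oplus W)_x$.

By Lemma~\ref{lem:mesh}, a point of $\La(V,W)$ is a contravariant linear functor
$F$ on $\ind\hA$ with $F(M_x)=(V\oplus W)_x$. We extend $F$ additively to all
modules. Since $\Hom(\hA e_y,\hA e_x)=e_y\hA e_x$, the restriction of $F$ to the
projectives is a module structure $N$ on $W$, and
\begin{equation}\label{eq:restriction}
F(P)=\Hom(P,N)\quad\text{naturally in the projective module $P$.}
\end{equation}
We say that $F$ \emph{lies over} $N$. The map $F\mapsto N$ is a $G_V$-invariant
and $G_W$-equivariant morphism, so it induces a morphism
$\Psi_V\colon\Mo(V,W)\to\rep_{\bd}(\hA)$. These morphisms are compatible with
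extension by zero, and together they define the map of \cite{LP},
\[
\Psi\colon\Mo(W)\longrightarrow\rep_{\bd}(\hA).
\]

In the other direction, for a module $N$, let
$\underline{N}(M)=\proj(M,N)$ be the space of morphisms $M\to N$ which factor
through a projective. Put
\[
r_N(M)=\dim\proj(M,N),\qquad h_N(M)=\dim\Hom(M,N).
\]
Both have finite support by (R2). The functor $\underline{N}$ agrees with
$\Hom(-,N)$ on projectives. Hence, if $N\in\rep_{\bd}(\hA)$ and $r_N\le f$, we
obtain a point
\begin{equation}\label{eq:lift}
\underline{N}\oplus U\in\La(V,W)\quad\text{lying over $N$,}
\end{equation}
where $U$ is a $\hQ_0$-graded space of dimension $f-r_N$ on which all arrows act
by zero.

\begin{proposition}\label{prop:iso}
The map $\Psi$ is a $G_W$-equivariant isomorphism of varieties.
\end{proposition}

\begin{proof}
A path of $\Gamma$ with both ends in $\Sigma$ acts on $W$ as an element of
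$\hA$. So the generators in (I2) are pulled back from $\rep_{\bd}(\hA)$, and
$\Psi_V$ is a closed immersion. By (R2), there are finitely many isomorphism
classes of modules $N$ of dimension vector $\bd$. For $V$ large enough they all
satisfy $r_N\le f$. Then $\Psi_V$ is surjective by \eqref{eq:lift}, and hence is
an isomorphism.
\end{proof}

%---------------------------------------------------------------------
\section{Strata and orbits}\label{sec:strata}

\subsection{Strata and ranks}

We keep the notation of \S\ref{ss:iso}.

\begin{proposition}\label{prop:strata}
If $f$ is the dimension function of $(V,W)$, then
\begin{align*}
\Psi(\Mo(V,W))&=\{N\in\rep_{\bd}(\hA)\mid r_N\le f\},\\
\Psi(\Mreg(V,W))&=\{N\in\rep_{\bd}(\hA)\mid r_N=f\}.
\end{align*}
\end{proposition}

\begin{proof}
Let $F\in\La(V,W)$ lie over $N$. Given a module $M$, choose
$P\twoheadrightarrow M\hookrightarrow I$ with $P$ and $I$ projective-injective.
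By \eqref{eq:restriction}, the composition
\begin{equation}\label{eq:rank}
F(I)\longrightarrow F(M)\longrightarrow F(P)
\end{equation}
is equal to the composition $\Hom(I,N)\to\Hom(M,N)\hookrightarrow\Hom(P,N)$.
A morphism $M\to N$ factors through a projective-injective exactly when it
extends to $I$, so \eqref{eq:rank} has rank $r_N(M)$. Therefore $r_N\le f$.
Together with \eqref{eq:lift}, this gives the first equality.

Now let $N$ satisfy $r_N\le f$. As $\Psi$ is injective, the points of $\La(V,W)$
lying over $N$ form one fibre of the quotient map. Let $C$ be its closed orbit.
We must show that $C$ is free if and only if $r_N=f$.

Suppose that $r_N=f$, and let $F\in C$. Then \eqref{eq:rank} has rank
$\dim F(M)$, so $F(I)\to F(M)$ is surjective for every $M$. An element of $G_V$
fixing $F$ is an automorphism of the functor $F$ which is the identity on
$F(I)$, and hence on $F(M)$. Thus $C$ is free.

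Suppose that $r_N\ne f$. Then $U\ne0$ in \eqref{eq:lift}, and the point
$\underline{N}\oplus U$ is fixed by the homotheties of $U$. Its orbit has
dimension less than $\dim G_V$, and contains $C$ in its closure by (I1). Thus
$C$ is not free.
\end{proof}

\subsection{Dominance and socles}

For $L$ indecomposable, let $L\to E_L$ be the minimal left almost split morphism
and let $C_L$ be its cokernel. If $L$ is not projective, then
$0\to L\to E_L\to C_L\to0$ is an almost split sequence. If $L$ is projective,
then $E_L=L/\soc L$ and $C_L=0$. To a function $f$ we attach the function
\[
\partial f(L)=f(L)-f(E_L)+f(C_L)\qquad(L\in\ind\hA).
\]
Call $f$ \emph{dominant} if $f\ge0$ and $\partial f(L)\le0$ for every
non-projective indecomposable $L$. If $f$ is the dimension function of $(V,W)$,
then by (R3) the left-hand side of \eqref{eq:dominant} equals
$-\partial f(M_{(i,n-1)})$. So $(V,W)$ is dominant if and only if $f$ is.

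\begin{lemma}\label{lem:auslander}
\begin{enumerate}
\item[(i)] For any module $X$, the integer $\partial h_X(L)$ is the multiplicity
of $L$ as a direct summand of $X$.
\item[(ii)] A function $f$ is determined by $\partial f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $X$ is indecomposable. By left exactness of $\Hom(-,X)$,
the integer $\partial h_X(L)$ is the codimension of the image of
$\Hom(E_L,X)\to\Hom(L,X)$. This image consists of the non-isomorphisms, so the
codimension is $1$ if $X\cong L$, and $0$ otherwise.

(ii) The operator $\partial$ is linear. If $f\ne0$, take $L$ of maximal degree
in its support. The summands of $E_L$ and $C_L$ have larger degree, so
$\partial f(L)=f(L)\ne0$.
\end{proof}

\begin{proposition}\label{prop:dominant}
The map $N\mapsto r_N$ is a bijection from the set of isomorphism classes of
modules onto the set of dominant functions.
\end{proposition}

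\begin{proof}
Write $N=P/K$ with $P$ projective. A morphism to $N$ factors through a
projective exactly when it lifts to $P$. So the sequence
\begin{equation}\label{eq:resolution}
0\to\Hom(-,K)\to\Hom(-,P)\to\underline{N}\to0
\end{equation}
is exact, and
\begin{equation}\label{eq:difference}
r_{P/K}=h_P-h_K.
\end{equation}
By Lemma~\ref{lem:auslander}(i), it follows that $r_N$ is dominant.

Conversely, let $f$ be dominant, and put
\[
P=\bigoplus_{\partial f(L)>0}L^{\partial f(L)},\qquad
K=\bigoplus_{\partial f(L)<0}L^{-\partial f(L)}.
\]
Then $f=h_P-h_K$ by Lemma~\ref{lem:auslander}, and $P$ is projective-injective
by dominance. For every simple module $S$ we have
\[
\dim\Hom(S,P)-\dim\Hom(S,K)=f(S)\ge0,
\]
so there is an embedding $\soc K\hookrightarrow P$. Since $P$ is injective, it
extends to a morphism $K\to P$. The kernel of this morphism meets $\soc K$
trivially, so it is zero. Now \eqref{eq:difference} gives $f=r_{P/K}$.

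Finally, suppose that $r_N=r_{N'}$. Write $N=P/K$ and $N'=P/K'$ with the same
projective $P$. Then $h_K=h_{K'}$ by \eqref{eq:difference}, so $K\cong K'$ by
Lemma~\ref{lem:auslander}(i). Schanuel's lemma for injectives gives
$N\oplus P\cong N'\oplus P$, whence $N\cong N'$ by the Krull--Schmidt theorem.
\end{proof}

\subsection{The bijection}

We can now prove the theorem of Leclerc and Plamondon.

\begin{theorem}\label{thm:main}
For every finite dimension vector $\bd$ supported on $\Sigma$, the map
\[
\Psi\colon\Mo(W^{\bd})\longrightarrow\rep_{\bd}(\hA)
\]
is a $G_{W^{\bd}}$-equivariant isomorphism of varieties, and it puts in
bijection
\begin{enumerate}
\item[(i)] the isomorphism classes of $\hA$-modules of dimension vector $\bd$;
\item[(ii)] the dominant pairs $(V,W^{\bd})$;
\item[(iii)] the non-empty strata $\Mreg(V,W^{\bd})$.
\end{enumerate}
The pair attached to a module $N$ is given by $\dim V_x=\dim\proj(M_x,N)$, and
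$\Psi$ maps its stratum onto the orbit $\cO_N$.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:iso}. The values of $r_N$ on the
indecomposable projectives form the dimension vector of $N$, so
Proposition~\ref{prop:dominant} restricts to a bijection between (i) and (ii).
If $(V,W^{\bd})$ has dimension function $f$, then $\Psi$ maps its stratum onto
$\{N\mid r_N=f\}$ by Proposition~\ref{prop:strata}. By
Proposition~\ref{prop:dominant}, this set is a single orbit if $f$ is dominant,
and is empty otherwise.
\end{proof}

The multiplicity formula of \cite[Proposition~3.18]{LP}, which is used there to
label simple $U_q(L\mathfrak{g})$-modules, follows at once. Let $\Omega$ denote
the syzygy functor.

\begin{corollary}
If $(V,W^{\bd})$ corresponds to $N$, then the left-hand side of
\eqref{eq:dominant} is the multiplicity of $\Omega^{-1}M_{(i,n-1)}$ as a direct
summand of $N$.
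\end{corollary}

\begin{proof}
By \eqref{eq:difference} and Lemma~\ref{lem:auslander}(i), it is the
multiplicity of $M_{(i,n-1)}$ in $K=\Omega N$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}, the closure of the stratum attached to $N$ is
isomorphic to $\overline{\cO_N}$. This is what the application to intersection
cohomology in \cite[\S4]{LP} requires. One further known result, not used above,
shows that this closure is all of $\Mo(V,W^{\bd})$. For $M\hookrightarrow I$
with $I$ injective, we have $r_N(M)=h_N(I)-h_N(I/M)$, and $h_N(I)$ depends only
on $\bd$. So by Proposition~\ref{prop:strata}, the image of $\Mo(V,W^{\bd})$
consists of the $N'\in\rep_{\bd}(\hA)$ with $h_{N'}\ge h_N$. Zwara \cite{Z}
proved that, over a representation-finite algebra, this inequality characterizes
the points of $\overline{\cO_N}$. It remains to apply his theorem to the
quotient of $\hA$ by the idempotents $e_x$ with $d_x=0$.
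\end{remark}

\begin{example}
In type $\mathbb{A}_1$, a module is a complex of vector spaces. The
indecomposables are the simples $S_k$ and their projective covers $P_k$, for
$k\in\bZ$, and the almost split sequences are
$0\to S_{k+1}\to P_k\to S_k\to0$. Let $f(P_0)=a$, $f(S_1)=v$ and $f(P_1)=b$, and
let $f$ vanish on the other indecomposables. Then $f$ is dominant if and only if
$0\le v\le\min(a,b)$. The proof of Proposition~\ref{prop:dominant} gives
\[
P=P_0^{a}\oplus P_1^{b-v},\qquad K=S_1^{a-v}\oplus S_2^{b-v},\qquad
P/K\cong P_0^{v}\oplus S_0^{a-v}\oplus S_1^{b-v}.
\]
The inequality $v\ge0$ is exactly what allows $K$ to embed in $P$, and the
stratum is the set of linear maps $\bC^a\to\bC^b$ of rank $v$.
\end{example}

%---------------------------------------------------------------------
\end{document}
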